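\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact bounds on the effective mean magnetic field and the cascade rate in MHD turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the scale-dependent effective mean magnetic field of MHD turbulence directly from the incompressible MHD equations. No closure or isotropy is assumed, and the mean field, cross helicity and Alfv\'en ratio are arbitrary. We prove that the triple correlation carrying the energy flux $\Pi$ cannot decay quickly along coarse-grained field lines. For balanced turbulence this turns Kraichnan's flux formula into the inequality $\Pi B_c(k)\le CkS_4(1/k)$. Here $kB_c$ is the decay rate, $S_4$ is the fourth-order structure function, and $C$ does not depend on the mean field. A second inequality bounds the Alfv\'en frequency from below when the magnetic field carries part of the flux. Under Kolmogorov scaling both bounds on the effective field are proportional to $k^{-1/3}$, and the fluctuations must be elongated along the field. We also obtain a lower bound on Kolmogorov's constant that grows with the effective field.
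\end{abstract}

\maketitle

\section{Introduction}

In fluid turbulence the cascade rate $\Pi$ and the wavenumber $k$ fix the inertial-range spectrum dimensionally, $E(k)\propto\Pi^{2/3}k^{-5/3}$. Magnetohydrodynamic (MHD) turbulence has one more parameter, the mean magnetic field $B_0$ (in velocity units), which no change of frame removes. Dimensional analysis is then insufficient, and one has to know how strongly the mean field acts at wavenumber $k$.

Iroshnikov, Kraichnan, and Dobrowolny et al.\ \cite{IK} assumed that triple correlations decay at the rate $kB_0$. For the spectra $E^\pm$ and fluxes $\Pi^\pm$ of the Els\"asser fields this gives
\begin{equation}\label{KD}
\Pi^\pm B_0\approx k^3E^+(k)E^-(k),
\end{equation}
and hence a $k^{-3/2}$ spectrum. The nonlinear decay rate gives instead \cite{Marsch}
\begin{equation}\label{KL}
E^\pm(k)\propto(\Pi^\pm)^{4/3}(\Pi^\mp)^{-2/3}k^{-5/3}.
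\end{equation}
Critical balance \cite{GS} is the hypothesis that the Alfv\'en and nonlinear rates are comparable, so that $k_\parallel\propto k_\perp^{2/3}$. Lithwick et al.\ \cite{LGS} extended it to unequal fluxes. Boldyrev \cite{Bold} proposed a variant with a $k^{-3/2}$ spectrum and $k_\parallel\propto k_\perp^{1/2}$. Simulations show elongation along the local field \cite{CV,MG}, and recent runs without an imposed field favour Eq.~(\ref{KL}) \cite{DNS}. The exponent and the status of critical balance are still debated \cite{Schek,OM}.

Verma \cite{Verma} reconciled Eqs.~(\ref{KD}) and (\ref{KL}) by renormalizing the mean field. He found that $B_0(k)\propto k^{-1/3}$ and $E(k)\propto k^{-5/3}$ are self-consistent, and that Kolmogorov's constant $K$ grows as the $2/3$ power of the dimensionless field. That calculation is perturbative. It replaces ${\bf B}_0\cdot{\bf k}$ by $B_0k$, treats the eliminated modes as Gaussian, and requires $E^+=E^-$ and unit Alfv\'en ratio. Later renormalization group calculations \cite{Rev,FRG} also rely on closures. In the recent functional treatment of Conrad and Oberlack \cite{FRG}, the exponents of the magnetic vertex and of the spectrum change with the truncation.

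The exact results say little about the mean field. It does not appear in the third-order law \cite{PP} or in the Onsager-type bounds on the flux \cite{CKS,AE}. Wan et al.\ and Oughton et al.\ \cite{Wan} observed that it first enters the correlation hierarchy in the equation linking third and fourth moments. Theirs is the closest precursor of our argument. Giardi and Sz\'ekelyhidi \cite{GSz} have constructed nonconservative ideal solutions whose H\"older exponents across and along the field approach those of critical balance. This shows that such anisotropy is possible. We know of no earlier proof that a cascade requires it (see also the discussion in Ref.~\cite{OM}).

In this paper we derive the scale dependence of the effective field from the unmodified MHD equations. In Ref.~\cite{Verma} the rate $kB_0(k)$ serves both as the decay rate of the triple correlation and as the size of the Alfv\'en term. We define a measurable field for each role, $B_c$ (correlation) and $B_g$ (gradient). For balanced turbulence our results read
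\begin{equation}\label{summary}
B_c(k)\le C\,\frac{kS_4(1/k)}{\Pi},\qquad
B_g(k)\ge c\,\frac{|\Pi_B|}{kS_2(1/k)} .
\end{equation}
Here $S_n$ are structure functions, $\Pi_B$ is the part of the flux due to the operator ${\bf B}\cdot\nabla$, and the constants do not depend on $B_0$. The first inequality is the main result, and the second is elementary. Their precise forms, for any cross helicity, are Eqs.~(\ref{main}), (\ref{upper}) and (\ref{lower}). Under Kolmogorov scaling both right-hand sides are proportional to $k^{-1/3}$.

The physical picture is familiar from wave-packet phenomenology \cite{Sheb,MG,LGS}. Each Els\"asser field changes only at the nonlinear rate along its own characteristic, and the two characteristics slide past each other along a field line. A steady correlation between the two fields must therefore survive a shift of one of them along the line. The difficulty is to prove this for turbulent field lines, which separate exponentially and are not frozen in after coarse-graining. We do so using only fourth moments.

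We assume a statistically steady state and take the amplitudes of the fluctuations as given. We do not derive the spectral exponent.

\section{Calculation}

Let ${\bf B}$ be the total magnetic field, with spatial mean ${\bf B}_0$, and let ${\bf Z}^\pm={\bf u}\pm{\bf B}$. In a periodic box in two or three dimensions the MHD equations are
\begin{equation}\label{mhd}
\partial_t{\bf Z}^\pm+{\bf Z}^\mp\cdot\nabla{\bf Z}^\pm+\nabla p={\bf g}^\pm,\qquad \nabla\cdot{\bf Z}^\pm=0 .
\end{equation}
Here ${\bf g}^\pm={\bf f}^\pm+\frac12(\nu+\eta)\nabla^2{\bf Z}^\pm+\frac12(\nu-\eta)\nabla^2{\bf Z}^\mp$ contains the force, the viscosity and the resistivity. Weak solutions are allowed, as is $\nu=\eta=0$.

We consider a stationary ensemble of solutions. The bracket $\av{\cdot}$ averages over the ensemble, the box and a unit time interval, and $\|U\|_n=\av{|U|^n}^{1/n}$. We assume that $\|{\bf Z}^\pm\|_4$ and $\|{\bf f}^\pm\|_2$ are finite.

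Fix a scale $\ell=1/k$ and an exponent $0<\alpha\le1$. Let $w^\pm>0$ be amplitudes such that
\begin{equation}\label{amp}
\|{\bf Z}^\pm({\bf x}+{\bf r})-{\bf Z}^\pm({\bf x})\|_4\le w^\pm(|{\bf r}|/\ell)^\alpha\qquad(|{\bf r}|\le\ell).
\end{equation}
If $S_4^\pm$, maximized over directions, is a power law with exponent at least $4\alpha$, we may take $(w^\pm)^4=S_4^\pm(\ell)$. The amplitudes and the nonlinear rate at a scale $\lambda\le\sqrt2\,\ell$ are
\begin{equation}
\delta^\pm=w^\pm(\lambda/\ell)^\alpha,\qquad \omega=(\delta^++\delta^-)/\lambda .
\end{equation}
We also put $w=w^++w^-$. Throughout, $C$ and $c$ are positive constants that depend only on $\alpha$.

We write $U_\lambda=G_\lambda*U$, where the Gaussian $G_\lambda$ has Fourier transform $e^{-\lambda^2|{\bf k}|^2/2}$. This filter is self-adjoint, and squared widths add under composition. We say that $\ell$ lies in an inertial range extending down to $\lambda_d\le\ell$ if
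\begin{equation}\label{inertial}
\|{\bf g}^\pm_\lambda\|_2+\lambda\|\nabla{\bf g}^\pm_\lambda\|_2\le\delta^+\delta^-/\lambda
\qquad(\lambda_d<\lambda\le\sqrt2\,\ell).
\end{equation}
By Eq.~(\ref{basic}) below, this holds when the force is small compared with $\delta^+\delta^-/\lambda$ and the local Reynolds numbers $\lambda\delta^\pm/(\nu+\eta)$ are large. Stationarity and Eqs.~(\ref{amp}) and (\ref{inertial}) are our standing assumptions.

\subsection{Coarse-graining procedure}

We treat $\Pi^+$. The results for $\Pi^-$ follow from the symmetry ${\bf B}\to-{\bf B}$, which exchanges ${\bf Z}^+$ and ${\bf Z}^-$.

\begin{enumerate}

\item We first estimate the filtered fields in the standard way \cite{CET,CKS,AE}. Let $(A^\pm_\lambda)_{ij}=\partial_jZ^\pm_{\lambda,i}$ and $\tau_\lambda({\bf U},{\bf V})_{ij}=(U_iV_j)_\lambda-U_{\lambda,i}V_{\lambda,j}$. The stress can be written in terms of increments:
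\[
\tau_\lambda({\bf U},{\bf V})_{ij}=\tfrac12\!\iint\! G_\lambda({\bf x}-{\bf x}')G_\lambda({\bf x}-{\bf x}'')
[U_i({\bf x}')-U_i({\bf x}'')][V_j({\bf x}')-V_j({\bf x}'')]\,d{\bf x}'d{\bf x}''.
\]
So can ${\bf Z}^\pm_\lambda-{\bf Z}^\pm$ and the derivatives of ${\bf Z}^\pm_\lambda$, because $G_\lambda$ has integral one and its derivatives have integral zero.

Splitting ${\bf r}$ into short steps in Eq.~(\ref{amp}) bounds the $L^4$ norm of any increment by $C(1+|{\bf r}|/\lambda)\delta^\pm$. The Minkowski and H\"older inequalities then give
\begin{equation}\label{basic}
\begin{gathered}
\|{\bf Z}^\pm_\lambda-{\bf Z}^\pm\|_4+\lambda\|A^\pm_\lambda\|_4+\lambda^2\|\nabla A^\pm_\lambda\|_4\le C\delta^\pm,\\
\lambda^n\|\nabla^n\tau_\lambda({\bf Z}^a,{\bf Z}^b)\|_2\le C\delta^a\delta^b\qquad(n=0,1,2;\ a,b=\pm).
\end{gathered}
\end{equation}

\item Next we show that each gradient varies slowly along its own characteristic. Isett \cite{Isett} used estimates of this kind for the Euler equations. Put $D^\pm=\partial_t+{\bf Z}^\pm_\lambda\cdot\nabla$, so that
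\begin{equation}\label{diff}
D^+-D^-=2\,{\bf B}_\lambda\cdot\nabla .
\end{equation}
The filtered form of Eq.~(\ref{mhd}) is
\begin{equation}\label{filt}
D^\mp{\bf Z}^\pm_\lambda=-\nabla p_\lambda+{\bf F}^\pm,\qquad
F^\pm_i=g^\pm_{\lambda,i}-\partial_j\tau_\lambda({\bf Z}^\pm,{\bf Z}^\mp)_{ij}.
\end{equation}
The filtered fields are thus smooth in ${\bf x}$ and absolutely continuous in $t$, which suffices for the differentiations below. In the inertial range $\|{\bf F}^\pm\|_2+\lambda\|\nabla{\bf F}^\pm\|_2\le C\delta^+\delta^-/\lambda$.

The divergence and the gradient of Eq.~(\ref{filt}) are
\[
\nabla^2p_\lambda=-{\rm tr}(A^+_\lambda A^-_\lambda)+\nabla\cdot{\bf F}^\pm,\qquad
D^\mp A^\pm_\lambda=-A^\pm_\lambda A^\mp_\lambda-\nabla\nabla p_\lambda+\nabla{\bf F}^\pm .
\]
Parseval's identity gives $\|\nabla\nabla p_\lambda\|_2=\|\nabla^2p_\lambda\|_2$. Therefore
\begin{equation}\label{slow}
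\|D^\mp A^\pm_\lambda\|_2\le C\delta^+\delta^-/\lambda^2 .
\end{equation}
Subtracting the two equations (\ref{filt}) and using Eq.~(\ref{diff}), we also obtain
\begin{equation}\label{ind}
D^+{\bf B}_\lambda-{\bf B}_\lambda\cdot\nabla{\bf Z}^+_\lambda={\bf H},\qquad
{\bf H}=\tfrac12({\bf F}^+-{\bf F}^-),\qquad \|{\bf H}\|_2\le C\lambda\omega^2 .
\end{equation}
None of these bounds contains $B_0$.

\item We now divide the flux into shells and define $B_c$. The flux of $\frac12|{\bf Z}^\pm|^2$ through the scale $\ell$ is
\begin{equation}\label{flux}
\Pi^\pm=-\av{A^\pm_\ell:\tau_\ell({\bf Z}^\pm,{\bf Z}^\mp)},
\end{equation}
where $U:V=U_{ij}V_{ij}$. By stationarity it equals the net power $\av{{\bf Z}^\pm_\ell\cdot{\bf g}^\pm_\ell}$ supplied to the larger scales.

We use an identity of Johnson \cite{Johnson}, applied to MHD in Ref.~\cite{Cap}. Since $\partial U_\lambda/\partial(\lambda^2)=\frac12\nabla^2U_\lambda$,
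\[
\frac{\partial}{\partial(\lambda^2)}(U_\lambda V_\lambda)_{\sqrt{\ell^2-\lambda^2}}
=-(\nabla U_\lambda\cdot\nabla V_\lambda)_{\sqrt{\ell^2-\lambda^2}} .
\]
We integrate over $0<\lambda<\ell$ and move the outer filter onto $A^+_\ell$. This gives
\begin{equation}\label{shells}
\Pi^+=-\int_0^\ell\av{A^-_\lambda:Q_\lambda}\,2\lambda\,d\lambda,\qquad
(Q_\lambda)_{jm}=(A^+_\mu)_{ij}(A^+_\lambda)_{im},
\end{equation}
where $\mu^2=2\ell^2-\lambda^2$.

Let $\Psi_\sigma$ move a point along a field line of ${\bf B}_\lambda$ at fixed $t$, according to $d{\bf x}/d\sigma={\bf B}_\lambda$. The parameter $\sigma$ is the Alfv\'en travel time. For a trial speed $v$, we separate the two factors in each shell by the travel time $\lambda/v$:
\begin{equation}\label{displaced}
\Pi^+(v)=-\int_0^\ell\av{A^-_\lambda:Q_\lambda\circ\Psi_{\lambda/v}}\,2\lambda\,d\lambda .
\end{equation}
This is an equal-time correlation, and it reduces to $\Pi^+$ at $v=\infty$. For $\Pi^+>0$ we define
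\begin{equation}\label{Bc}
B_c^+(k)=\sup\{v>0:\ \Pi^+(v)\le\Pi^+/2\},
\end{equation}
with $B_c^+=0$ if the set is empty.

Thus $1/(kB_c^+)$ is the Alfv\'en time in which the flux correlation first falls by half. If gradients decorrelated over the same distance along the field as across it, as Eq.~(\ref{KD}) assumes, $B_c^+$ would be of the order of the full field strength.

\item In the central step we compare a field line with the path of a wave packet. Let $\Phi_h$ advance a space-time point by a time $h$ with the velocity ${\bf Z}^+_\lambda$. Incompressibility and stationarity imply that composition with $\Phi_h$ or $\Psi_\sigma$ leaves averages unchanged.

Let $\lambda$ be in the inertial range. Let $q$ be a stationary tensor field, as regular as the filtered fields, with
\begin{equation}\label{qhyp}
\|q\|_4\le M,\qquad\lambda\|\nabla q\|_4\le M,\qquad\|D^-q\|_2\le\omega M .
\end{equation}
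We shall show that for every $s>0$
\begin{equation}\label{lemma}
\|q\circ\Phi_s-q\circ\Psi_{2s}\|_2\le C\epsilon M,\qquad\epsilon=s\omega .
\end{equation}

(a) For a starting point $P$, consider the surface
\[
S(\sigma,h)=\Psi_\sigma(\Phi_hP),\qquad 0\le h\le s,\quad 0\le\sigma\le\sigma_h\equiv2(s-h).
\]
Its edge $\Gamma(h)=S(\sigma_h,h)$ joins $\Psi_{2s}P$ to $\Phi_sP$. Let ${\bf X}(\sigma,h)$ be the spatial position of $S$. The vector ${\bf y}=\partial_h{\bf X}-{\bf Z}^+_\lambda(S)$ is a field-line slip velocity of the kind studied by Eyink \cite{Eyink}. For any field $U$, the chain rule and Eq.~(\ref{diff}) give
\begin{equation}\label{chain}
\begin{aligned}
\partial_h[U(S)]&=(D^+U+{\bf y}\cdot\nabla U)(S),\\
(\partial_h-2\partial_\sigma)[U(S)]&=(D^-U+{\bf y}\cdot\nabla U)(S).
\end{aligned}
\end{equation}
Since $\partial_\sigma{\bf X}={\bf B}_\lambda(S)$, Eq.~(\ref{ind}) yields
\begin{equation}\label{slip}
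\partial_\sigma{\bf y}={\bf y}\cdot\nabla{\bf B}_\lambda+{\bf H},\qquad{\bf y}(0,h)=0 .
\end{equation}

(b) Put $W^\pm=(\omega^2+|A^\pm_\lambda|^2)^{1/2}$. Any first derivative of $W^\pm$ is bounded in modulus by the same derivative of $A^\pm_\lambda$. Define four functions of $h$ by integrating along $S$ over $0\le\sigma\le\sigma_h$:
\begin{align*}
I&=\int(W^++W^-)\,d\sigma, & J_1&=\int|{\bf H}|\,d\sigma,\\
J_2&=\int(|D^-A^+_\lambda|+|D^+A^-_\lambda|)\,d\sigma, &
J_3&=\int(|\nabla A^+_\lambda|+|\nabla A^-_\lambda|)\,d\sigma .
\end{align*}
For fixed $(\sigma,h)$ the map $P\mapsto S(\sigma,h)$ preserves averages. Hence Eqs.~(\ref{basic}), (\ref{slow}) and (\ref{ind}) give, for each $h$,
\begin{equation}\label{norms}
\|I\|_4\le Cs\omega,\quad\|J_1\|_2\le Cs\lambda\omega^2,\quad
\|J_2\|_2\le Cs\omega^2,\quad\|J_3\|_4\le Cs\omega/\lambda .
\end{equation}
Gronwall's inequality applied to Eq.~(\ref{slip}) gives $|{\bf y}|\le e^{I}J_1$.

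(c) Fourth moments do not control $e^I$, so we bound $I$ for all $h$ at once outside a small set. We differentiate $I$ using the first identity in Eq.~(\ref{chain}) for $W^-$ and the second for $W^+$. The term $2\partial_\sigma W^+$ may be as large as $B_0W^+/\lambda$, but it is a total derivative. We find
\begin{align*}
\frac{dI}{dh}={}&-2W^-(\Gamma(h))-2W^+(\Phi_hP)\\
&+\int_0^{\sigma_h}\bigl[D^+W^-+D^-W^++{\bf y}\cdot\nabla(W^++W^-)\bigr]d\sigma .
\end{align*}
Both boundary terms are negative, so $dI/dh\le J_2+e^IJ_1J_3$.

Let $\mathcal G$ be the set of realizations and starting points for which
\begin{equation}\label{good}
I(0)+\int_0^sJ_2\,dh+3\int_0^sJ_1J_3\,dh<1 .
\end{equation}
On $\mathcal G$ we have $I(h)<1$ for all $h$. Otherwise we could integrate up to the first $h$ with $I(h)=1$, using $e^I<3$, and contradict Eq.~(\ref{good}). Therefore $|{\bf y}|\le3J_1$ on $\mathcal G$.

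By Eq.~(\ref{norms}), the three terms in Eq.~(\ref{good}) have norms at most $C\epsilon$ in $L^4$, $C\epsilon^2$ in $L^2$, and $C\epsilon^3$ in $L^{4/3}$, respectively. Outside $\mathcal G$ one of them is at least $1/3$. By Chebyshev's inequality each of these events has probability at most $C\epsilon^4$.

(d) Let $\Delta=q(\Gamma(s))-q(\Gamma(0))$, so that $\|\Delta\|_4\le2M$. H\"older's inequality gives
\[
\|\Delta\,1_{\mathcal G^c}\|_2\le2M(C\epsilon^4)^{1/4}\le C\epsilon M .
\]
On $\mathcal G$, the second identity in Eq.~(\ref{chain}) gives $|\Delta|\le Y_1+Y_2$, where
\[
Y_1=\int_0^s|D^-q|(\Gamma)\,dh,\qquad Y_2=3\int_0^sJ_1\,|\nabla q|(\Gamma)\,dh .
\]
From Eqs.~(\ref{qhyp}) and (\ref{norms}), $\|Y_1\|_2\le\epsilon M$ and $\|Y_2\|_{4/3}\le C\epsilon^2M$. Thus $N=\|\Delta\,1_{\mathcal G}\|_2$ obeys
\[
N^2\le N\|Y_1\|_2+\|\Delta\|_4\|Y_2\|_{4/3}\le N\epsilon M+C\epsilon^2M^2 .
\]
Hence $N\le C\epsilon M$, which proves Eq.~(\ref{lemma}).

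\item We apply this to one shell, $\lambda_d<\lambda\le\ell$. By Eqs.~(\ref{basic}) and (\ref{slow}), $A^+_\lambda$ satisfies Eq.~(\ref{qhyp}) with $M_1=C\delta^+/\lambda$. For the other factor of $Q_\lambda$ we write
\[
D^-A^+_\mu=(\partial_t+{\bf Z}^-_\mu\cdot\nabla)A^+_\mu+({\bf Z}^-_\lambda-{\bf Z}^-_\mu)\cdot\nabla A^+_\mu .
\]
Since $\ell\le\mu\le\sqrt2\,\ell$, the same equations bound both terms in $L^2$ by $Cw^+w^-/\ell^2$. Also $\omega\ge w/\ell$, because $\alpha\le1$. So $A^+_\mu$ satisfies Eq.~(\ref{qhyp}) with $M_2=Cw^+/\ell$.

Applying Eq.~(\ref{lemma}) to each factor gives
\[
\|Q_\lambda\circ\Psi_{2s}-Q_\lambda\circ\Phi_s\|_{4/3}\le C\epsilon M_1M_2 .
\]
Integrating Eq.~(\ref{slow}) along $\Phi$ gives $\|A^-_\lambda-A^-_\lambda\circ\Phi_s\|_2\le C\epsilon\,\delta^-/\lambda$. Because $\Phi_s$ preserves averages,
\begin{align*}
\av{A^-_\lambda:Q_\lambda\circ\Psi_{2s}}-\av{A^-_\lambda:Q_\lambda}
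={}&\av{A^-_\lambda:(Q_\lambda\circ\Psi_{2s}-Q_\lambda\circ\Phi_s)}\\
&+\av{(A^-_\lambda-A^-_\lambda\circ\Phi_s):Q_\lambda\circ\Phi_s}.
\end{align*}
We use $\|A^-_\lambda\|_4\le C\delta^-/\lambda$ in the first term and $\|Q_\lambda\|_2\le M_1M_2$ in the second. With $\sigma=2s$ we obtain
\begin{equation}\label{oneshell}
\bigl|\av{A^-_\lambda:Q_\lambda\circ\Psi_\sigma}-\av{A^-_\lambda:Q_\lambda}\bigr|
\le C\sigma\omega\,\frac{w^+}{\ell}\,\frac{\delta^+\delta^-}{\lambda^2}.
\end{equation}

\item We sum over the shells. For $\lambda>\lambda_d$ we put $\sigma=\lambda/v$ in Eq.~(\ref{oneshell}), which leads to the integral $\int_0^\ell(\lambda/\ell)^{3\alpha}d\lambda/\lambda=1/(3\alpha)$. For $\lambda\le\lambda_d$, H\"older's inequality bounds each of the two averages by $Cw^+\delta^+\delta^-/(\ell\lambda^2)$. This proves the main result.

{\em There is a constant $C_1$, depending only on $\alpha$, such that every stationary ensemble satisfying Eqs.~(\ref{amp}) and (\ref{inertial}) obeys, for all $v>0$,}
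\begin{equation}\label{main}
|\Pi^\pm(v)-\Pi^\pm|\le C_1\frac{(w^\pm)^2w^\mp}{\ell}
\left[\frac wv+\Bigl(\frac{\lambda_d}{\ell}\Bigr)^{2\alpha}\right].
\end{equation}

Let $\chi^\pm=\ell\,\Pi^\pm/[(w^\pm)^2w^\mp]$ be the dimensionless flux. From now on we suppose that it is positive and that the inertial range is long enough for
\begin{equation}\label{long}
4C_1(\lambda_d/\ell)^{2\alpha}\le\chi^\pm .
\end{equation}
Then $\Pi^\pm(v)>\Pi^\pm/2$ for all $v>4C_1w/\chi^\pm$. By the definition (\ref{Bc}),
\begin{equation}\label{upper}
\Pi^\pm B_c^\pm(k)\le4C_1\,k\,(w^\pm)^2w^\mp(w^++w^-).
\end{equation}
For $w^+=w^-$ this is Eq.~(\ref{KD}) as an inequality, with $B_c$ in place of $B_0$ and a fourth moment in place of $k^2E^+E^-$.

\item Lastly we bound the Alfv\'en term from below. Writing ${\bf Z}^\mp={\bf u}\mp{\bf B}$ in Eq.~(\ref{flux}) isolates the magnetic part of the flux,
\[
\Pi_B^\pm=\pm\av{A^\pm_\ell:\tau_\ell({\bf Z}^\pm,{\bf B})}.
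\]
The mean of $\Pi^+_B$ and $\Pi^-_B$ is the sum of the Maxwell and dynamo fluxes of Ref.~\cite{Cap}. Define the rms small-scale amplitude and the gradient field by
\begin{equation}
z^\pm_\ell=\|{\bf Z}^\pm-{\bf Z}^\pm_{\sqrt2\ell}\|_2,\qquad
kB_g^\pm(k)\,z^\pm_\ell=\|{\bf B}\cdot\nabla{\bf Z}^\pm_{\sqrt2\ell}\|_2 .
\end{equation}

For any solenoidal ${\bf V}$ we have $\av{{\bf U}\cdot({\bf V}\cdot\nabla){\bf U}}=0$. This removes the product term of the stress, and self-adjointness of the filter gives
\begin{equation}\label{PiB}
\Pi_B^+=\av{(A^+_\mu)_{ij}(Z^+_iB_j)_\lambda}\qquad(\lambda^2+\mu^2=2\ell^2).
\end{equation}
At $\lambda=0$ the same cancellation turns this into $\av{({\bf Z}^+-{\bf Z}^+_{\sqrt2\ell})\cdot({\bf B}\cdot\nabla){\bf Z}^+_{\sqrt2\ell}}$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{lower}
B_g^\pm(k)\ge\frac{|\Pi_B^\pm|}{k\,(z_\ell^\pm)^2}.
\end{equation}

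A similar bound holds for the local mean field ${\bf B}_\lambda$. For $0<\lambda\le\ell$, Eq.~(\ref{PiB}) equals
\[
\av{({\bf Z}^+_\lambda-{\bf Z}^+_\mu)\cdot({\bf B}_\lambda\cdot\nabla){\bf Z}^+_\lambda}
+\av{A^+_\mu:\tau_\lambda({\bf Z}^+,{\bf B})}.
\]
Equation (\ref{basic}) then gives
\begin{equation}\label{lowerlocal}
|\Pi_B^\pm|\le Cw^\pm\|{\bf B}_\lambda\cdot\nabla{\bf Z}^\pm_\lambda\|_2+Ck\,(w^\pm)^2w\,(\lambda/\ell)^{2\alpha}.
\end{equation}

\end{enumerate}

\subsection{Solution of the inequalities}

We first insert Kolmogorov scaling. Label the fields so that $\Pi^+\ge\Pi^->0$. Suppose that Eq.~(\ref{amp}) holds with the amplitudes corresponding to Eq.~(\ref{KL}),
\begin{equation}\label{K41}
\alpha=\tfrac13,\qquad w^\pm=\kappa\,(\Pi^\pm)^{2/3}(\Pi^\mp)^{-1/3}k^{-1/3},
\end{equation}
where $\kappa$ is independent of $k$. Then $\chi^\pm=\kappa^{-3}$ and $w\le2\kappa B_K$, where
\begin{equation}
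B_K(k)=(\Pi^+)^{2/3}(\Pi^-)^{-1/3}k^{-1/3}.
\end{equation}
Let $m=|\Pi_B^-|/\Pi^-$ be the magnetic share of the flux. Since $z^-_\ell\le Cw^-$, Eqs.~(\ref{upper}) and (\ref{lower}) become
\begin{equation}\label{twosided}
B_c^\pm(k)\le8C_1\kappa^4B_K(k),\qquad B_g^-(k)\ge c\,m\kappa^{-2}B_K(k).
\end{equation}
Likewise, Eq.~(\ref{lowerlocal}) at $\lambda=c(m/\kappa^3)^{3/2}\ell$ gives $\|{\bf B}_\lambda\cdot\nabla{\bf Z}^-_\lambda\|_2\ge c\,m\kappa^{-2}kB_Kw^-$.

Thus, however large $B_0$ is, the field that decorrelates the cascade falls at least as fast as $k^{-1/3}$. If $m$ stays bounded away from zero, the field in the Alfv\'en term falls no faster than $k^{-1/3}$.

Theories with one Alfv\'en time per scale, including Ref.~\cite{Verma}, assume that both roles are played by one function $B_{\rm eff}(k)$. If we add this hypothesis, so that $B_c^+$ and $B_g^-$ lie within fixed factors of $B_{\rm eff}$, then $B_{\rm eff}$ lies within fixed factors of $B_K$. For equal fluxes this is Verma's law $B_{\rm eff}\sim\Pi^{1/3}k^{-1/3}$. For unequal fluxes it is the scaling proposed in Ref.~\cite{LGS}.

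Equation (\ref{main}) also forces anisotropy of a two-point correlation, without that hypothesis and without any condition on $m$. Let
\[
R_\lambda(\sigma)=\av{A^-_\lambda:A^-_\lambda\circ\Psi_\sigma}/\|A^-_\lambda\|_2^2,\qquad
T_\lambda=\chi^+\lambda/(4C_1w).
\]
Let $\bar A_\lambda$ be the mean of $A^-_\lambda\circ\Psi_{-\sigma}$ over $0<\sigma<T_\lambda$. Since $\Psi_\sigma$ is a flow that preserves averages,
\begin{equation}\label{rho}
\rho(\lambda)\equiv\frac{\|\bar A_\lambda\|_2^2}{\|A^-_\lambda\|_2^2}
=\frac2{T_\lambda}\int_0^{T_\lambda}\Bigl(1-\frac\sigma{T_\lambda}\Bigr)R_\lambda(\sigma)\,d\sigma\le1 .
\end{equation}
We average the inequality $\Pi^+(v)>\Pi^+/2$ uniformly over $0<1/v<\chi^+/(4C_1w)$. The integrand of Eq.~(\ref{displaced}) becomes $\av{\bar A_\lambda:Q_\lambda}$, and the Cauchy--Schwarz inequality gives
\[
\chi^+\le C\int_0^\ell\rho(\lambda)^{1/2}(\lambda/\ell)^{2\alpha}\,\frac{d\lambda}\lambda .
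\]
For small enough $c$, the scales below $c(\chi^+)^{1/(2\alpha)}\ell$ contribute at most $\chi^+/2$ to the right side. So some $\lambda$ between that scale and $\ell$ has $\rho(\lambda)\ge c(\chi^+)^2$.

A field line covers the mean arc length $\sigma\av{|{\bf B}_\lambda|}\ge\sigma B_0$ in the Alfv\'en time $\sigma$. By Eq.~(\ref{rho}), the parallel correlation length at this $\lambda$ therefore satisfies
\begin{equation}\label{aniso}
L_\parallel(\lambda)\equiv\av{|{\bf B}_\lambda|}\int_0^{T_\lambda}|R_\lambda|\,d\sigma
\ \ge\ c\,(\chi^+)^3\,\frac{\av{|{\bf B}_\lambda|}}{w}\,\lambda .
\end{equation}
Under Eq.~(\ref{K41}), $\lambda$ is comparable to $\ell$, and
\begin{equation}\label{GSbound}
L_\parallel(\lambda)\ge c_\kappa\,\av{|{\bf B}_\lambda|}\,(\Pi^+)^{-2/3}(\Pi^-)^{1/3}\lambda^{2/3},
\end{equation}
where $c_\kappa$ depends only on $\kappa$. This is the elongation of Refs.~\cite{GS,LGS}, obtained as a necessary condition. A Kolmogorov cascade cannot be isotropic about the local field at scales where $w\ll\av{|{\bf B}_\lambda|}$.

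We now allow other exponents and intermittency. Consider balanced turbulence in an inertial range extending to $k\to\infty$, with $\Pi$ and $\Pi_B$ tending to nonzero constants. Suppose that $(w^\pm)^4\propto\ell^{\zeta_4}$ and $(z_\ell^\pm)^2\propto\ell^{\zeta_2}$. Equations (\ref{upper}) and (\ref{lower}) give $B_c\lesssim k^{1-\zeta_4}$ and $B_g\gtrsim k^{\zeta_2-1}$. In particular, a nonzero scale-independent $B_c$, as in Eq.~(\ref{KD}), is impossible whenever $\zeta_4>1$.

With one Alfv\'en time per scale and $B_{\rm eff}\propto k^{-\gamma}$, the two bounds give
\begin{equation}
\zeta_4-1\le\gamma\le1-\zeta_2 .
\end{equation}
Without intermittency, $E(k)\propto k^{-n}$ corresponds to $\zeta_4=2\zeta_2=2(n-1)$, and so
\begin{equation}\label{wedge}
2n-3\le\gamma\le2-n .
\end{equation}
At $n=3/2$ the two endpoints are the Iroshnikov--Kraichnan value $\gamma=0$ and Boldyrev's value $\gamma=1/2$ (with $B_{\rm eff}=B_0k_\parallel/k$). The interval shrinks as $n$ increases, and it closes at $n=5/3$, $\gamma=1/3$.

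\subsection{Bound on $K$}

Take balanced turbulence and drop the superscripts on $\Pi$, $B_c$ and $z_\ell$. Define $K$ by $z_\ell^2=K\Pi^{2/3}k^{-2/3}$. For a $k^{-5/3}$ spectrum this is Kolmogorov's constant up to a numerical factor. Let $\mathcal F=(w^+/z_\ell)^4$ be the flatness, and write $B_c=B^*K^{1/2}\Pi^{1/3}k^{-1/3}$ as in Ref.~\cite{Verma}. Substitution in Eq.~(\ref{upper}) gives
\begin{equation}\label{Kbound}
K\ge\left(\frac{B^*}{8C_1\mathcal F}\right)^{2/3}.
\end{equation}
The perturbative relation $K\propto(B^*)^{2/3}$ therefore holds as an exact lower bound at given flatness.

To display the dependence on $B_0$, let $\ell_\parallel=B_0/(kB_c)$. This is the mean distance that a field line advances along ${\bf B}_0$ while the flux correlation falls by half. Equation (\ref{upper}) becomes
\begin{equation}\label{B0bound}
\Pi\le8C_1\,\frac{(w^+)^4\,\ell_\parallel}{B_0\,\ell^2},
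\end{equation}
which has the form of the weak-turbulence flux \cite{Galt}. At fixed amplitude and fixed $\ell_\parallel$, the cascade rate is at most of order $1/B_0$.

The condition on $\ell_\parallel$ cannot be dropped. If the fields do not vary along ${\bf B}_0$, then $B_0$ disappears from Eq.~(\ref{mhd}) and has no effect on the flux. Simulations also find that the suppression of dissipation levels off at large $B_0$ \cite{Band}.

The same example shows why the lower bound involves $\Pi_B$ and not $\Pi$. If ${\bf B}$ is in addition everywhere parallel to ${\bf B}_0$, the parallel components cascade as passive scalars while $B_c=B_g=\Pi_B=0$.

\section{Conclusions}

We have proved that in steady MHD turbulence the correlation carrying the energy flux persists along coarse-grained field lines, for an Alfv\'en time bounded below in terms of the flux and the fourth-order structure functions. The bound is uniform in $B_0$ and holds for any cross helicity and Alfv\'en ratio. Under Kolmogorov scaling it makes the decorrelating field fall at least as fast as $k^{-1/3}$, and it forces the elongation (\ref{GSbound}). The gradient field obeys a lower bound with the same exponent when the magnetic field carries a fixed share of the flux. These inequalities replace the closure and the isotropic model equation of Ref.~\cite{Verma}.

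Three questions remain open. We have not shown that $B_c$ and $B_g$ are comparable, so the statements about a single $B_{\rm eff}$ depend on that hypothesis. The inequalities admit both the $k^{-5/3}$ and the $k^{-3/2}$ spectrum. We have also not evaluated $C_1$. Both $B_c$ and $B_g$ are equal-time quantities, so their ratio and the sharpness of Eq.~(\ref{upper}) could be measured from simulation snapshots.

\end{document}
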